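\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{F}_p^d}
\newcommand{\e}{\epsilon}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\hk}[1]{|\!|\!|#1|\!|\!|}

\title[A short proof of the Geometric Ramsey Theorem]{A short proof of the Geometric Ramsey Theorem over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a series of four papers, Sun proved that a dense subset of $\V$ contains a positive proportion of the congruent copies of any spherical configuration of bounded complexity, provided that $p$ and $d$ are large. We give a short proof. We show that the proportion is asymptotically the same as for a totally isotropic configuration with the same affine relations, to which Szemer\'edi's theorem applies. The comparison rests on an elementary lemma about polynomials, together with the classical theorems of Host--Kra and Leibman. It needs no Fourier analysis on spheres, of any order, and it works as soon as $d\geq 4k+5$, where $k$ is the dimension of the configuration.
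\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Geometric Ramsey Theorem over finite fields}

The aim of this paper is to give a short proof of the main theorem of \cite{SunD}. The problem comes from Euclidean Ramsey theory. Erd\H{o}s et al.\ \cite{EGMRSS} showed that if every finite coloring of a Euclidean space of large enough dimension contains a monochromatic congruent copy of a finite set, then that set lies on a sphere. Graham \cite{Gra} conjectured the converse. P\'alv\"olgyi recently disproved this (see the account in \cite[Section 1.2]{MS}), while Magyar and Sun \cite{MS} proved a density analogue for measurable sets. We are concerned with the density analogue over finite fields.

For $u\in\V$ put $|u|^2:=u\cdot u$. A \emph{motion} is a map $u\mapsto z+Ou$, where $z\in\V$ and $O$ is a linear map preserving $|\cdot|^2$. A \emph{configuration} is an ordered finite set $X\subseteq\V$, and its images under motions are its \emph{congruent copies}. It is \emph{spherical} if $|u-c|^2$ is constant on $X$ for some $c\in\V$. Its \emph{dimension} $k$ is that of its affine span. It has \emph{complexity at most $C$} if one can choose $k+1$ of its points so that every point of $X$ is an affine combination of them with integer coefficients in $[-C,C]$, read modulo $p$.

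\begin{thm}[Density Geometric Ramsey Theorem]\label{main}
For all $C,\e>0$, $k\geq0$ and $s\geq1$ there are $p_0=p_0(C,\e,k,s)$ and $\delta=\delta(C,\e,k,s)>0$ with the following property. Let $p>p_0$ be prime, let $d\geq4k+5$, and let $X\subseteq\V$ be a spherical configuration with $k+s$ points, dimension $k$ and complexity at most $C$. Then every $E\subseteq\V$ with $|E|>\e p^d$ contains at least $\delta p^{(k+1)d-(k+1)k/2}$ congruent copies of $X$.
\end{thm}

The case $s=1$ is due to Parshall \cite{Par}, and Lyall, Magyar and Parshall \cite{LMP} treated non-degenerate configurations with $s=2$. Sun \cite[Theorem 1.1]{SunD} proved the general case under the stronger hypothesis
\[
d\geq\max\{(2s+12)(15s+423),\ 4k^2+12k+7\}.
\]
This is the only earlier proof we know of. It depends on three preceding papers \cite{SunABC}, which develop quantitative equidistribution on quadrics and an inverse theorem for Gowers norms on spheres.

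We use nothing from that series. Beyond standard facts, we quote three theorems, all stated in Appendix \ref{app}: Szemer\'edi's theorem, the Host--Kra structure theorem, and Leibman's qualitative equidistribution theorem. These are deep results, so our proof is not elementary. However, none of them involves a quadratic form, and every step that concerns spheres is proved below. Theorem \ref{main} itself contains Szemer\'edi's theorem: take for $X$ a progression on an isotropic line and $E=A\times\F_p^{d-1}$.

Sun asked whether the dependence on $C$ can be removed. For $\delta$ it can, by Remark \ref{delta}. Our method gives no explicit value of $p_0$, and leaves the other half of the question open.

\begin{ques}[Sun]
Can $p_0$ be chosen independently of $C$?
\end{ques}

\subsection{Strategy of the proof}

The congruent copies of $X$ have the form $(z+Ux_j)_j$, where the $x_j$ are fixed points of $\Z^k$ and $U$ ranges over the linear embeddings for which $|Ux|^2$ is a given quadratic form $Q(x)$. Let $\Lambda(Q)$ be the proportion of these copies that lie in $E$. Szemer\'edi's theorem bounds $\Lambda(0)$ from below, so it is enough to show that $\Lambda(Q)=\Lambda(0)+o(1)$.

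In Section \ref{s:alg} we write $Q$ as a combination of fixed integer forms $R$. For each $R$ we give an explicit polynomial family of configurations in $\Z^{k+2}$ with form $n^2R$. The main observation, Lemma \ref{key}, is that the identities $\sum_jP_j(y_j)=0$ satisfied by the vertices $y_j$ of this family do not depend on the scale $n$. This is where sphericity is used.

In Section \ref{s:red} we reduce Theorem \ref{main} to a comparison of the scales $n$ and $0$ in a $\Z^{k+2}$-system. In Section \ref{s:cs} we show that the averages in question are controlled by the ordinary Host--Kra seminorms. In Section \ref{s:nil} we deduce from Lemma \ref{key} that orbits on nilmanifolds have the same distribution at both scales. Section \ref{s:end} finishes the proof. Since we only compare two distributions, we never have to identify either of them. This is why the regularity lemma, the Leibman groups and the weight function of \cite{SunD} do not appear.

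Several ideas come from earlier work. The sequence of seminorm estimate, structure theorem and equidistribution is also that of \cite{SunD,MS}, and reduction of polynomials modulo the quadratic form is central in \cite{SunABC}. In the Euclidean setting, Magyar and Sun \cite{MS} also pass to ordinary Gowers norms, and Ziegler \cite{Zie} used nilfactors to find approximate copies of configurations. Section \ref{s:corr} adapts Furstenberg's correspondence principle \cite{Fur}. Our family comes from the unipotent isometries of an indefinite form, which Bulinski and Fish \cite{BF} used to prove recurrence theorems. Section \ref{s:cs} is a concatenation argument in the spirit of \cite{TZ,Kuc,KKL}, and Proposition \ref{factor} is modelled on the factorization theorem of Green and Tao \cite{GT}.

\subsection{Definitions and notations}

Theorem \ref{main} is trivial for $k=0$. We assume that $k\geq1$, that $p$ is odd and that $C$ is an integer.

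\begin{itemize}
\item Throughout, $m:=k+s$ and $r:=k+2$.
\item We write $[N]:=\{0,\dots,N-1\}$, and $\E$ denotes an average over a finite set.
\item Quadratic forms are homogeneous and may be degenerate.
\item A function on $\Z^e$ has \emph{mean} $c$ if its averages over boxes tend to $c$ as all the side lengths tend to infinity.
\item A \emph{system} $(\Omega,\mu,T)$ is a measure preserving action $(T_y)_{y\in\Z^r}$ on a standard probability space. Functions are real valued, and $T_yf:=f\circ T_y$. The Host--Kra seminorms $\hk{\cdot}_t$ are recalled in Appendix \ref{app}.
\end{itemize}

\section{Algebraic properties of configurations}\label{s:alg}

\subsection{Embeddings of quadratic forms}

For a quadratic form $Q$ on $\F_p^t$, let $\Emb(Q)$ be the set of injective linear maps $U\colon\F_p^t\to\V$ with $|Ux|^2=Q(x)$ for all $x$.

\begin{lem}\label{emb}
If $d\geq2t+1$, then $|\Emb(Q)|\geq\frac12p^{td-t(t+1)/2}$, and the orthogonal group of $\V$ acts transitively on $\Emb(Q)$.
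\end{lem}

\begin{proof}
Transitivity is Witt's extension theorem. A non-degenerate form over $\F_p$ in at least three variables splits off a hyperbolic plane. So there are coordinates $(u_1,u_2,u_3)\in\F_p^t\times\F_p^t\times\F_p^{d-2t}$ in which $|u|^2=u_1\cdot u_2+Q'(u_3)$. Write $U=(U_1,U_2,U_3)$ accordingly. Choose any invertible $U_1$, in at least $\frac12p^{t^2}$ ways, and any $U_3$, in $p^{t(d-2t)}$ ways. The linear map sending $U_2$ to the quadratic form $U_1x\cdot U_2x$ is surjective. Hence $p^{t^2-t(t+1)/2}$ choices of $U_2$ give $U\in\Emb(Q)$.
\end{proof}

\subsection{Patterns and admissible forms}

A \emph{pattern} is a tuple $(x_1,\dots,x_m)$ of distinct points of $\Z^k$. A quadratic form $R$ in $k$ variables, over $\Z$ or $\F_p$, is \emph{admissible} for the pattern if there is a linear form $\ell$ over the same ring with
\begin{equation}\label{adm}
R(x_j)=\ell(x_j)\qquad(1\leq j\leq m).
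\end{equation}

\begin{lem}\label{pattern}
\begin{enumerate}[(i)]
\item Let $X$ be as in Theorem \ref{main}. Then $X=(z_0+U_0x_j)_j$, where $(x_j)_j$ is a pattern in $[-C,C]^k$ containing $0$ and the standard basis, and $U_0\in\Emb(Q)$ for an admissible form $Q$ over $\F_p$.
\item Every pattern has finitely many nonzero admissible integer forms $R_i$ whose reductions span the admissible forms over $\F_p$ for all large $p$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), use as an affine frame the $k+1$ points in the definition of complexity, and put $Q(x):=|U_0x|^2$. If $c$ is the center of a sphere containing $X$, then $|z_0+U_0x_j-c|^2=|z_0-c|^2$. Thus $Q(x_j)=2(c-z_0)\cdot U_0x_j$.

For (ii), regard \eqref{adm} as a homogeneous linear system over $\Z$ in the coefficients of $R$ and $\ell$. By the Smith normal form, a basis of its integer solutions spans its solutions modulo all but finitely many primes.
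\end{proof}

\subsection{A polynomial family of copies}\label{s:family}

Fix a pattern and a nonzero admissible integer form $R$. Put $B(x,v):=R(x+v)-R(x)-R(v)$. On $\R^r=\R^k\times\R\times\R$ define
\[
q(u,\alpha,\beta):=R(u)-\alpha\beta,\qquad\langle y,y'\rangle:=q(y+y')-q(y)-q(y').
\]
For $n\in\Z$ and $v,a\in\Z^k$, define a linear map $U_{n,v,a}\colon\Z^k\to\Z^r$ by
\[
U_{n,v,a}x:=n\bigl(x,0,B(x,v)\bigr)+(a\cdot x)\,h(v),\qquad\text{where } h(v):=(v,1,R(v)).
\]
We have $q(h(v))=0$ and $\langle(x,0,B(x,v)),h(v)\rangle=0$. Therefore
\begin{equation}\label{scale}
q(U_{n,v,a}x)=n^2R(x).
\end{equation}
For $w=(z,v,a)\in\Z^r\times\Z^k\times\Z^k$, put
\[
y_j(n,w):=z+U_{n,v,a}x_j\qquad(1\leq j\leq m).
\]
These are polynomial maps with integer coefficients.

\begin{lem}[Identities do not depend on the scale]\label{key}
Let $P_1,\dots,P_m$ be real polynomials on $\R^r$. If $\sum_jP_j(y_j(n,w))$ vanishes identically in $w$ for one integer $n=n_0$, then it does so for every $n$.
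\end{lem}

\begin{proof}
Since these are polynomial identities, we may let $w$ be real. Lift $y\in\R^r$ to the point $\hat y:=(y,q(y))\in\R^{r+1}$. By \eqref{adm} and \eqref{scale},
\[
q(y_j(n,w))=q(z)+\langle z,U_{n,v,a}x_j\rangle+n^2\ell(x_j).
\]
So for each $(n,w)$ there is an \emph{affine} map $\Phi\colon\R^k\to\R^{r+1}$ such that
\begin{equation}\label{affine}
\hat y_j(n,w)=\Phi(x_j)\qquad(1\leq j\leq m).
\end{equation}

We first put the $P_j$ in a normal form. In the space of homogeneous polynomials $P(y,t)$ of degree $l$ on $\R^{r+1}$, let $\mathcal K_l$ be the subspace of those that vanish at $(h(v),t)$ for all $v$ and $t$. Let $\mathcal H_l$ be a complement of $\mathcal K_l$. By homogeneity, any $P\in\mathcal K_l$ vanishes under the substitution $\beta=R(u)/\alpha$. Since $R(u)$ is nonzero, it is coprime to $\alpha$, and Gauss's lemma gives $P=qP'$. At the points $\hat y$, the polynomial $P$ therefore agrees with $tP'$, which has lower degree. By induction on the degree, we may write
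\[
P_j(y)=\sum_{l=0}^DP_{j,l}(\hat y)\qquad\text{with }P_{j,l}\in\mathcal H_l.
\]
It suffices to prove that
\begin{equation}\label{top}
\sum_jP_{j,D}(\hat y_j(n,w))=0\qquad\text{for all $n$ and $w$}.
\end{equation}
Indeed, the terms with $l=D$ can then be deleted without changing $\sum_jP_j(y_j(n,w))$, and the argument can be repeated until no term is left.

Let $b(x)=a_0+a\cdot x$ be an affine function, and take $z=(0,0,-t)+a_0h(v)$. Since $\langle(0,0,-t),h(v)\rangle=t$, we have
\[
\hat y_j(n_0,w)=c_j+b(x_j)\,(h(v),t),
\]
where $c_j$ does not depend on $b$. The part of degree $D$ in $(a_0,a)$ of the assumed identity is therefore
\[
\sum_jb(x_j)^DP_{j,D}(h(v),t)=0.
\]
Thus $\sum_jb(x_j)^DP_{j,D}$ belongs to $\mathcal H_D\cap\mathcal K_D=\{0\}$. The powers $b^D$ span the polynomials of degree at most $D$ on $\R^k$, so $\sum_j\varphi(x_j)P_{j,D}=0$ for every such polynomial $\varphi$.

Expand $P_{j,D}=\sum_{\mathfrak m}c_{j,\mathfrak m}\mathfrak m$ into monomials. We have shown that $\sum_jc_{j,\mathfrak m}\varphi(x_j)=0$ for each $\mathfrak m$ and each $\varphi$ of degree at most $D$. Take $\varphi=\mathfrak m\circ\Phi$, with $\Phi$ as in \eqref{affine}, and sum over $\mathfrak m$. This gives \eqref{top}.
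\end{proof}

\section{Two reductions of the density Ramsey theorem}\label{s:red}

\subsection{Changing the quadratic form}

Given a pattern, a set $E\subseteq\V$ and a quadratic form $Q$ on $\F_p^k$, put
\[
\Lambda(Q):=\E_{z\in\V}\E_{U\in\Emb(Q)}\prod_{j=1}^m\mathbf 1_E(z+Ux_j).
\]
Let $\phi$ denote a uniformly random motion of $\V$. By transitivity,
\begin{equation}\label{motion}
\Lambda(Q)=\E_\phi\prod_{j=1}^m\mathbf 1_E(\phi(Ux_j))\qquad\text{for every }U\in\Emb(Q).
\end{equation}

\begin{thm}[Comparison over finite fields]\label{compare}
Fix a pattern and a nonzero admissible integer form $R$. Then $\Lambda(Q+\lambda R)-\Lambda(Q)\to0$ as $p\to\infty$, uniformly in $d\geq4k+5$, in $E\subseteq\V$, in the form $Q$ and in $\lambda\in\F_p$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{compare}]
Take the pattern and the form $Q$ from Lemma \ref{pattern}(i). For given $C,k,s$ there are only finitely many patterns, so we may regard this one as fixed. For large $p$ we have $Q=\sum_i\lambda_iR_i$ by Lemma \ref{pattern}(ii). Applying Theorem \ref{compare} once for each $R_i$ gives $\Lambda(Q)=\Lambda(0)+o(1)$.

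We bound $\Lambda(0)$ by the usual averaging argument. By Theorem \ref{sz}, choose $L=L(C,\e)$ so that every subset of $[L]$ of density at least $\e/2$ contains a progression of length $2C+1$. Let $S$ be a permutation of a finite set, and let $\mathcal E$ be a subset of density at least $\e$. For a proportion at least $\e/2$ of the points $\phi$, the set $\{i\in[L]:S^i\phi\in\mathcal E\}$ has density at least $\e/2$. There are at most $L^2$ progressions of length $2C+1$ in $[L]$. So for some $1\leq t\leq L$, the set $\bigcap_{|i|\leq C}S^{-it}\mathcal E$ has density at least $\e/(2L^2)$.

Fix $W\in\Emb(0)$, with columns $W_1,\dots,W_k$. On the set of motions, consider the subset $\mathcal E=\{\phi:\phi(0)\in E\}$ and the commuting permutations $S_i\phi=\phi(\cdot+W_i)$. Apply the previous paragraph to $S_1$ and $\mathcal E$, then to $S_2$ and the resulting intersection, and so on. We obtain $\delta_0=\delta_0(C,\e,k)>0$ and positive integers $t_1,\dots,t_k$, bounded in terms of $C,\e,k$, with the following property. If $U=W\operatorname{diag}(t_1,\dots,t_k)$, then with probability at least $\delta_0$ we have $\phi(Ux)\in E$ for all $x\in\{-C,\dots,C\}^k$. For large $p$ we have $U\in\Emb(0)$, so $\Lambda(0)\geq\delta_0$ by \eqref{motion}.

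Hence $\Lambda(Q)\geq\delta_0/2$ for large $p$. By Lemma \ref{emb}, each pair $(z,U)\in\V\times\Emb(Q)$ gives a congruent copy $(z+Ux_j)_j$ of $X$. Different pairs give different copies, since the pattern contains $0$ and the standard basis. The count in Lemma \ref{emb} now proves the theorem with $\delta=\delta_0/4$.
\end{proof}

\begin{rem}\label{delta}
One can instead run the averaging argument once, for the $m$ commuting permutations $\phi\mapsto\phi(\cdot+Wx_j)$. By the multidimensional Szemer\'edi theorem \cite{FK}, there is $L=L(\e,m)$ such that every subset of $[L]^m$ of density at least $\e/2$ contains a translate of a positive integer dilate of the standard basis. This gives $\Lambda(0)\geq\e/(2L^{m+1})$ for $p>L$. So $\delta$ can be taken to depend only on $\e$ and $|X|$.
\end{rem}

\subsection{Passing to a measure preserving system}\label{s:corr}

For the rest of the paper we fix the pattern and the form $R$, and use the notation of Section \ref{s:family}. For bounded functions $f_1,\dots,f_m$ on a system, put
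\[
A_{n,L,N}:=\E_{v\in[L]^k}\E_{a\in[N]^k}\int\prod_{j=1}^mT_{U_{n,v,a}x_j}f_j\,d\mu.
\]

\begin{thm}[Ergodic comparison]\label{erg}
For every ergodic system and all measurable $f_1,\dots,f_m\colon\Omega\to[0,1]$,
\[
\limsup_{M\to\infty}\,\limsup_{L\to\infty}\,\limsup_{N\to\infty}\,|A_{M!,L,N}-A_{0,L,N}|=0.
\]
\end{thm}

This only concerns highly divisible scales $n$. That is enough, because an average over $\lambda\in\F_p$ is unchanged by the substitution $\lambda\mapsto n^2\lambda$.

\begin{proof}[Proof of Theorem \ref{compare} assuming Theorem \ref{erg}]
Put $\Delta(Q):=\E_{\lambda\in\F_p}|\Lambda(Q+\lambda R)-\Lambda(Q)|$. By the triangle inequality,
\[
|\Lambda(Q+\lambda R)-\Lambda(Q)|\leq\Delta(Q+\lambda R)+\Delta(Q).
\]
So if the theorem fails, there are $c>0$ and a sequence of data $(p,d,E,Q)$ with $p\to\infty$ and $\Delta(Q)\geq c$.

Let $\Omega$ be the compact space of tuples $\omega=(\omega_1,\dots,\omega_m)$ of functions $\Z^r\to\{0,1\}$. Let $T$ be the shift, and let $f_j(\omega):=\omega_j(0)$. Consider one term of the sequence. Since $d\geq2(k+r)+1$, Lemma \ref{emb} provides for each $\lambda\in\F_p$ an injective linear map
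\[
W_\lambda\colon\F_p^k\times\F_p^r\to\V\qquad\text{with}\qquad|W_\lambda(x,y)|^2=Q(x)+\lambda q(y).
\]
Let $\mu_\lambda$ be the law of the random point of $\Omega$ given by
\[
\omega_j(y):=\mathbf 1_E\bigl(\phi(W_\lambda(x_j,y))\bigr).
\]
It is $T$-invariant, because composing $\phi$ with a fixed translation does not change the law of $\phi$. Pass to a subsequence along which the measures $\E_\lambda\mu_\lambda$ converge weakly to an invariant measure $\mu$.

Fix $n,L,N\geq1$, and consider the continuous function
\[
F:=\E_{v\in[L]^k}\E_{a\in[N]^k}\Bigl(\prod_jT_{U_{n,v,a}x_j}f_j-\prod_jT_{U_{0,v,a}x_j}f_j\Bigr).
\]
By \eqref{scale}, the map $x\mapsto W_\lambda(x,U_{n,v,a}x)$ belongs to $\Emb(Q+\lambda n^2R)$, and likewise with $0$ in place of $n$. So \eqref{motion} gives $\int F\,d\mu_\lambda=\Lambda(Q+\lambda n^2R)-\Lambda(Q)$. For $p>n$ and any $K\geq1$, it follows that
\[
c\leq\Delta(Q)=\E_\lambda\Bigl|\int F\,d\mu_\lambda\Bigr|\leq\E_\lambda\int\bigl|\E_{z\in[K]^r}T_zF\bigr|\,d\mu_\lambda.
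\]
Let $p\to\infty$ and then $K\to\infty$. If $\mu=\int\nu\,d\mathbb P(\nu)$ is the ergodic decomposition, the mean ergodic theorem yields
\[
c\leq\int\Bigl|\int F\,d\nu\Bigr|\,d\mathbb P(\nu).
\]
The inner integral is $A_{n,L,N}-A_{0,L,N}$ for the system $(\Omega,\nu,T)$, and $\mathbb P$ does not depend on $n,L,N$. Put $n=M!$ and take the three upper limits in Theorem \ref{erg}. The integrands are bounded, so Fatou's lemma gives $c\leq0$, a contradiction.
\end{proof}

It remains to prove Theorem \ref{erg}.

\section{Bounding the averages by Host--Kra seminorms}\label{s:cs}

In this section the system is ergodic.

\begin{prop}\label{control}
There is $t\geq1$, depending only on the pattern, with the following property. If $f_1,\dots,f_m$ are bounded by $1$ and $\hk{f_j}_{t+1}=0$ for some $j$, then for every $n$,
\[
\limsup_{L\to\infty}\,\limsup_{N\to\infty}|A_{n,L,N}|=0.
\]
\end{prop}

We deduce this from the standard estimate for linear averages.

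\begin{lem}\label{vdc}
Let $\psi_1,\dots,\psi_t\colon\Z^e\to\Z^r$ be homomorphisms whose images have finite index. There is a constant $K$ such that for all $g_0,\dots,g_t$ bounded by $1$,
\[
\limsup_{N\to\infty}\Bigl|\E_{a\in[N]^e}\int g_0\prod_{i=1}^tT_{\psi_i(a)}g_i\,d\mu\Bigr|\leq K\hk{g_0}_{t+1}.
\]
\end{lem}

\begin{proof}
We use induction on $t$. The case $t=0$ is the definition of $\hk{\cdot}_1$. For $t\geq1$, put $\psi_0:=0$ and $F_a:=\prod_{i=0}^{t-1}T_{(\psi_i-\psi_t)(a)}g_i$, so that the average equals $\int g_t\,\E_aF_a\,d\mu$. Choose an integer $\kappa\geq1$ and a homomorphism $\sigma\colon\Z^r\to\Z^e$ with $\psi_t\circ\sigma=-\kappa\cdot\mathrm{id}$. By van der Corput's inequality, for every $Y\geq1$ the square of the upper limit is at most
\[
\E_{y,y'\in[Y]^r}\limsup_{N\to\infty}\Bigl|\E_{a\in[N]^e}\int F_aF_{a+\sigma(y-y')}\,d\mu\Bigr|.
\]
We have $\int F_aF_{a+u}\,d\mu=\int\prod_{i=0}^{t-1}T_{\psi_i(a)}\bigl(g_i\cdot T_{(\psi_i-\psi_t)(u)}g_i\bigr)\,d\mu$. So by the induction hypothesis, with constant $K'$, the last display is at most
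\[
K'\,\E_{y,y'\in[Y]^r}\hk{g_0\cdot T_{\kappa(y-y')}g_0}_t\leq K'(2\kappa)^r\,\E_{y\in\Z^r\cap(-\kappa Y,\kappa Y]^r}\hk{g_0\cdot T_yg_0}_t.
\]
By H\"older's inequality and \eqref{seminorm}, the upper limit of the last average as $Y\to\infty$ is at most $\hk{g_0}_{t+1}^2$.
\end{proof}

For fixed $v$, the variable $a$ moves the points $U_{n,v,a}x_j$ only in the direction $h(v)$, so Lemma \ref{vdc} does not apply directly. We gain more directions by gluing together independent copies of the configuration.

\begin{proof}[Proof of Proposition \ref{control}]
Since the seminorms increase with $t$, we may treat each $j$ separately. Consider averages of the form
\begin{equation}\label{tree}
I=\E\int\prod_{i=0}^tT_{U(\xi_i)}g_i\,d\mu,\qquad U(\xi):=\sum_{l=1}^eU_{n,v_l,a_l}\xi^{(l)}.
\end{equation}
Here $\E$ is over $v_1,\dots,v_e\in[L]^k$ and $a_1,\dots,a_e\in[N]^k$. The vectors $\xi_i=(\xi_i^{(1)},\dots,\xi_i^{(e)})\in(\Z^k)^e$ are distinct, each $g_i$ is one of $f_1,\dots,f_m$, and $\xi_0=0$, $g_0=f_j$. The \emph{weight} of $\xi$ is the number of $l$ with $\xi^{(l)}\neq0$. The average $A_{n,L,N}$ has this form, with $e=1$ and the vectors $x_i-x_j$.

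Order the vectors so that $\xi_t$ has the least weight among $\xi_1,\dots,\xi_t$. By the invariance of $\mu$ and the Cauchy--Schwarz inequality,
\[
I^2\leq\int\Bigl(\E\prod_{i=0}^{t-1}T_{U(\xi_i-\xi_t)}g_i\Bigr)^2d\mu
=\E\,\E'\int\prod_{i=0}^{t-1}T_{U(\xi_i)}g_i\cdot T_{U(\xi_t)+U'(\xi_i-\xi_t)}g_i\,d\mu,
\]
where $U'$ is an independent copy of $U$. The right side again has the form \eqref{tree}, with $2e$ in place of $e$ and with the distinct vectors
\[
(\xi_i,0)\quad\text{and}\quad(\xi_t,\xi_i-\xi_t)\qquad(0\leq i<t).
\]
Thus $\xi_t$ has been replaced by finitely many vectors of strictly larger weight, and the other weights are unchanged. After finitely many such steps, say $c$, we reach an average $I$ with $|A_{n,L,N}|^{2^c}\leq|I|$ in which every vector except $\xi_0$ has weight at least $r$. The procedure does not depend on $n,L,N$. We take $t$ from this last average.

Fix $v_1,\dots,v_e$ such that any $r$ of the vectors $h(v_l)$ are linearly independent. For $i\geq1$, the vector $U(\xi_i)$ is a constant plus
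\[
\psi_i(a_1,\dots,a_e):=\sum_{l=1}^e(a_l\cdot\xi_i^{(l)})\,h(v_l).
\]
The image of $\psi_i$ has finite index, because $\xi_i$ has weight at least $r$. Absorb the constant shifts into the functions $g_i$. By Lemma \ref{vdc}, the average over $a_1,\dots,a_e$ tends to $0$ as $N\to\infty$.

Finally, since $R\neq0$, the coordinates of $h(v)$ are linearly independent polynomials. Hence $\det(h(v_1),\dots,h(v_r))$ is a nonzero polynomial, and the remaining tuples $(v_1,\dots,v_e)$ form a proportion $O(1/L)$ of $[L]^{ke}$. So $\limsup_N|I|=O(1/L)$.
\end{proof}

\section{Factorization and equidistribution on product nilmanifolds}\label{s:nil}

Let $G$ be a connected, simply connected nilpotent Lie group with a lattice $\Gamma$. We use the rational coordinates of Appendix \ref{a:nil} on $G$ and $G^m$. Call a map \emph{split} if it has the form
\[
g(n,w)=\bigl(g_1(y_1(n,w)),\dots,g_m(y_m(n,w))\bigr)
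\]
with polynomial maps $g_j\colon\Z^r\to G$, and \emph{rational} if moreover the $g_j$ have rational coefficients. Under pointwise multiplication the split maps form a group that contains the constants, and the rational ones form a subgroup.

\subsection{A factorization valid at all scales}

A \emph{character} of a rational subgroup $H\leq G^m$ is a linear form $\eta$ on $G^m$, with rational coefficients, whose restriction to $H$ is a nontrivial homomorphism $H\to\R$. A polynomial map into $H$ is \emph{irrational in $H$} if its composition with every character has an irrational coefficient other than the constant term.

\begin{prop}\label{factor}
Every split map can be written as $g=c\,g'\gamma$, where $c\in G^m$ is constant, $\gamma$ is a rational split map, $g'$ is a split map with values in a rational subgroup $H$, and $g'(n,\cdot)$ is irrational in $H$ for every $n\in\Z$.
\end{prop}

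\begin{proof}
Without the last requirement such a factorization exists, with $g'=g$ and $H=G^m$. Choose one with $\dim H$ minimal. Suppose that for some $n_0$ and some character $\eta$, all non-constant coefficients of $\eta\circ g'(n_0,\cdot)$ are rational. Replace $c$ by $c\,g'(n_0,0)$ and $g'$ by $g'(n_0,0)^{-1}g'$. Then the constant term becomes zero, so all the coefficients are rational.

Let $\pi\colon\R\to\Q$ be a $\Q$-linear map with $\pi(1)=1$, and let $\gamma'$ be obtained by applying $\pi$ to each coefficient of $g'$. This operation commutes with the substitution of integer polynomials, such as the $y_j$ or $n=n_0$, and with rational linear maps. Hence $\gamma'$ is a rational split map, it takes values in $H$, and
\[
\eta\circ\gamma'(n_0,\cdot)=\eta\circ g'(n_0,\cdot).
\]
Since $\eta$ is linear, $\eta\circ g'-\eta\circ\gamma'$ has the form $\sum_jP_j(y_j(n,w))$. It vanishes for $n=n_0$, so by Lemma \ref{key} it vanishes for all $n$. Therefore the split map $g'\gamma'^{-1}$ takes values in the rational subgroup $H\cap\ker\eta$. The factorization $g=c\,(g'\gamma'^{-1})(\gamma'\gamma)$ contradicts the minimality of $\dim H$.
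\end{proof}

\subsection{Comparing the joint distributions}

\begin{prop}\label{equi}
For every split map $g$ there is an integer $\rho\geq1$ with the following property. If $F$ is continuous on $G^m/\Gamma^m$, then the mean of $w\mapsto F(g(n,w)\Gamma^m)$ exists and is the same for all $n\in\rho\Z$.
\end{prop}

\begin{proof}
Write $g=c\,g'\gamma$ as in Proposition \ref{factor}. The polynomial map $\gamma(n,w)^{-1}\gamma(n+n',w+w')$ has rational coefficients and vanishes at $(n',w')=0$. By \eqref{lattice}, there is $\rho\geq1$ such that it takes values in $\Gamma^m$ whenever $\rho$ divides $n'$ and $w'$. In other words, $\gamma(n,w)\Gamma^m$ depends only on $(n,w)$ modulo $\rho$.

It suffices to consider each residue class $w=w_0+\rho w'$ separately. Put $\gamma_0:=\gamma(0,w_0)$. For $n\in\rho\Z$ we have
\[
F(g(n,w)\Gamma^m)=F\bigl(c\,g'(n,w_0+\rho w')\,\gamma_0\Gamma^m\bigr).
\]
The function $u\mapsto F(cu\gamma_0\Gamma^m)$ descends to a continuous function on $H/\Gamma'$, where $\Gamma'$ is the lattice $H\cap\gamma_0\Gamma^m\gamma_0^{-1}$ of $H$. This lattice consists of rational points and spans $H$. So every nontrivial continuous homomorphism $H\to\R$ mapping $\Gamma'$ into $\Z$ is given by a character.

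The map $w'\mapsto g'(n,w_0+\rho w')$ is irrational in $H$, since the substitution is invertible over $\Q$. By Theorem \ref{lei}, the mean over the residue class is the Haar integral
\[
\int_{H/\Gamma'}F(cu\gamma_0\Gamma^m)\,du,
\]
which does not depend on $n$.
\end{proof}

\section{Proof of Theorem \ref{erg}}\label{s:end}

Let $t$ be given by Proposition \ref{control}, and let $\mathcal Z_t$ be the factor in Theorem \ref{hkthm}. By Proposition \ref{control}, we may replace the functions $f_j$ by $\E(f_j\,|\,\mathcal Z_t)$ one at a time.

For functions with values in $[0,1]$, replacing $f_j$ by $f_j'$ changes every $A_{n,L,N}$ by at most $\|f_j-f_j'\|_{L^1}$. Since $\mathcal Z_t$ is an inverse limit of nilsystems, we may therefore assume that $(\Omega,\mu,T)$ is a nilsystem and that the $f_j$ are continuous.

By the invariance of $\mu$,
\[
A_{n,L,N}=\int A_{n,L,N}(\omega)\,d\mu(\omega),\qquad
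A_{n,L,N}(\omega):=\E_{w\in[L]^r\times[L]^k\times[N]^k}\prod_{j=1}^mf_j(T_{y_j(n,w)}\omega).
\]
Fix $\omega$. By \eqref{lift}, the product equals $F(g(n,w)\Gamma^m)$ for a split map $g$ and a continuous function $F$. Proposition \ref{equi} gives an integer $\rho$, depending on $\omega$, such that
\[
\limsup_{L\to\infty}\,\limsup_{N\to\infty}|A_{M!,L,N}(\omega)-A_{0,L,N}(\omega)|=0\qquad\text{for all }M\geq\rho.
\]
Integrating over $\omega$ and applying Fatou's lemma to the three upper limits proves Theorem \ref{erg}. Theorems \ref{compare} and \ref{main} follow. \qed

\appendix

\section{Background results}\label{app}

\subsection{Szemer\'edi's theorem}

\begin{thm}[\cite{Sze}]\label{sz}
For all $\e>0$ and $l\geq2$ there is $L$ such that every subset of $[L]$ with at least $\e L$ elements contains a non-constant arithmetic progression of length $l$.
\end{thm}

\subsection{The Host--Kra structure theorem}

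For a bounded function $f$ on an ergodic system, put $\hk f_1:=|\int f\,d\mu|$ and
\begin{equation}\label{seminorm}
\hk f_{t+1}^{2^{t+1}}:=\text{the mean of }y\mapsto\hk{f\cdot T_yf}_t^{2^t}\text{ on }\Z^r.
\end{equation}
These means exist, and $\hk f_t\leq\hk f_{t+1}$. A \emph{nilsystem} is an action of $\Z^r$ by translations on the quotient of a nilpotent Lie group by a discrete cocompact subgroup, with Haar measure.

\begin{thm}\label{hkthm}
For every $t\geq1$, an ergodic system has a factor $\mathcal Z_t$ which is an inverse limit of nilsystems and satisfies $\hk{f-\E(f\,|\,\mathcal Z_t)}_{t+1}=0$ for all bounded $f$.
\end{thm}

For $\Z$-actions this is \cite[Lemma 4.3 and Theorem 10.1]{HK}. For $\Z^r$-actions it is due to Griesmer \cite{Gri}; see also \cite[Theorem 5.1]{GL} and \cite[Section 5]{CS}.

\subsection{Nilmanifolds and polynomial maps}\label{a:nil}

Let $G$ be a connected, simply connected nilpotent Lie group with a lattice $\Gamma$. Identify $G$ with its Lie algebra by the exponential map, and then with $\R^D$ by a basis chosen from $\log\Gamma$. Polynomial maps into $G$ are understood in these coordinates. Continuous homomorphisms to $\R$ are linear. A \emph{rational subgroup} is a Lie subalgebra spanned by rational vectors.

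We use the following standard facts from Mal'cev's theory \cite[Chapter 5]{CG}. Multiplication and inversion are polynomial maps with rational coefficients. For some integer $\kappa\geq1$,
\begin{equation}\label{lattice}
\kappa\Z^D\subseteq\Gamma\subseteq\Q^D.
\end{equation}
If $H$ is a rational subgroup and $\gamma_0\in\Q^D$, then $H\cap\gamma_0\Gamma\gamma_0^{-1}$ is a lattice in $H$.

The space of any nilsystem embeds in such a quotient $G/\Gamma$, in such a way that the generators of the action are restrictions of translations by elements $\tau_1,\dots,\tau_r\in G$ \cite[Section 1.11]{LeiA}. If $\omega=u\Gamma$, and $\tilde f$ is a continuous extension to $G/\Gamma$ of a continuous function $f$, then
\begin{equation}\label{lift}
f(T_y\omega)=\tilde f(\tau_1^{y_1}\cdots\tau_r^{y_r}u\,\Gamma),
\end{equation}
and $y\mapsto\tau_1^{y_1}\cdots\tau_r^{y_r}u$ is a polynomial map.

The last result is Leibman's reduction of equidistribution to the maximal factor torus, combined with Weyl's theorem on that torus.

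\begin{thm}[\cite{LeiB}]\label{lei}
Let $H$ be a connected, simply connected nilpotent Lie group with a lattice $\Gamma'$, and let $g\colon\Z^e\to H$ be a polynomial map. Suppose that for every nontrivial continuous homomorphism $\eta\colon H\to\R$ with $\eta(\Gamma')\subseteq\Z$, the polynomial $\eta\circ g$ has an irrational coefficient other than the constant term. Then for every continuous $F$ on $H/\Gamma'$, the mean of $w\mapsto F(g(w)\Gamma')$ exists and equals the Haar integral of $F$.
\end{thm}

\end{document}
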